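\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ham}{\mathtt{a}}
\newcommand{\che}{\mathtt{b}}
\newcommand{\oA}{\mathtt{A}}
\newcommand{\oB}{\mathtt{B}}
\newcommand{\oF}{\mathtt{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CRT}{\mathcal{T}}
\newcommand{\Smin}{\underline{S}}

\title{A short proof that critical Fortuin-Kasteleyn planar maps\\ are trees in the scaling limit for $q>4$}
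\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Feng's theorem that, for $q>4$, the rescaled infinite critical Fortuin-Kasteleyn planar map converges to the infinite continuum random tree in the local Gromov-Hausdorff-Prokhorov topology. The only fact about the model that we quote is its encoding by a hamburger-cheeseburger word. A first-moment count in a word of geometric length, followed by Foster's criterion, produces a positive density of pinch points. We then compare the graph distance directly with a simple random walk. The absence of macroscopic loops follows from the same argument.
\end{abstract}

\tableofcontents

\section{Introduction}

Weighting a random planar map by a model of statistical mechanics can change its large-scale geometry. For the critical Fortuin-Kasteleyn (FK) model with parameter $q$, Sheffield \cite[Appendix]{she16} predicted a Liouville quantum gravity surface in the scaling limit when $q\le 4$, and the continuum random tree (CRT) of Aldous \cite{CRT} when $q>4$. This paper concerns the second regime.

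Let $M$ be a rooted planar map and $G$ a subset of its edges. The interfaces between the clusters of $G$ and those of its dual are the \textbf{FK loops}. They cross the \textbf{Tutte edges}, each of which joins a corner of $M$ to the center of the face containing that corner.

\begin{definition}
The \textbf{critical $q$-FK planar map} with $n$ edges is a pair $(M,G)$ sampled with probability proportional to $\sqrt q^{\,\#\text{loops}}$. Its local limit as $n\to\infty$, which exists by \cite{she16,che17}, is the \textbf{infinite $q$-FK planar map}.
\end{definition}

From now on $M$ is the infinite map, $d$ its graph distance, $o$ its root vertex, and $\mu$ the measure that weights each vertex by its degree. The \textbf{infinite CRT} is the tree encoded by a two-sided Brownian motion. Section \ref{sec:def} recalls this space and the local Gromov-Hausdorff-Prokhorov (GHP) distance, with the conventions of \cite{feng}. We give a new proof of the following result.

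\begin{theorem}[{Feng \cite[Theorem 1.3]{feng}}]\label{thm:main}
For every $q>4$ there is a constant $\mathfrak a=\mathfrak a(q)\in(0,\infty)$ such that $(M,\eps\mathfrak a d,\eps^2\mu,o)$ converges in law to the infinite CRT as $\eps\to0$, for the local GHP distance.
\end{theorem}

We also recover the second theorem of that paper. The vertices of a loop are the vertices of $M$ on the Tutte edges that it crosses, and its diameter is the $d$-diameter of this set.

\begin{theorem}[{Feng \cite[Theorem 1.5]{feng}}]\label{thm:loops}
Let $q>4$. The largest diameter of an FK loop having a vertex within distance $n$ of $o$, divided by $n$, tends to $0$ in probability.
\end{theorem}

The proof in \cite{feng} rests on two results of Sheffield. His invariance principle \cite[Theorem 2.5]{she16} shows that a certain spanning tree of $M$ converges to the CRT. His estimate on pinch points \cite[Proposition 3.8]{she16} then allows $M$ to be compared with that tree. Both come from an analysis of the variance of the difference between the hamburger and cheeseburger counts. A recent preprint \cite{openai} proves the CRT limit for finite FK maps. It reworks this variance argument, adds ergodic estimates on ladder excursions, and passes to a conditioned Galton-Watson tree of blocks.

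Our proof uses neither of Sheffield's two results, and it is shorter in three places.
\begin{enumerate}
\item The threshold $q=4$ comes from four elementary relations between first moments (Lemma \ref{lem:count}). No variance is computed.
\item The pinch points are the returns to $0$ of a Markov chain on $\Z_{\ge0}$ whose drift tends to $-1$ (Proposition \ref{prop:pinch}).
\item We compare $M$ with the total burger count, which is a simple random walk, and no intermediate tree has to be shown to converge. One deterministic estimate (Lemma \ref{lem:dist}) gives the two-point distances, the equicontinuity and the control of balls.
\end{enumerate}
Besides the encoding of $M$, we need only the strong law of large numbers, Wald's identity, Foster's criterion, and the theorems of Donsker and Skorokhod.

\begin{remark}
Several ingredients are borrowed. Cutting $M$ at nested pinch points, applying the law of large numbers, and concluding with a finite net of times is Feng's strategy. The same principle underlies the CRT limits of tree-like graphs in \cite{PSW,stufler}. The statement of Proposition \ref{prop:pinch} is a variant of \cite[Proposition 3.8]{she16}, and its intervals are essentially the strong bubbles of \cite[Section 5]{feng}. Our backward blocks come from \cite[Section 3.1]{she16} and are also used in \cite{openai}. The walk that they define is a relative of the reduced walk of \cite{BLR}. Our forward blocks appear in \cite{DHPW} as the exploration into the future. Counting records up to a geometric time is the classical idea behind the Wiener-Hopf factorization. To our knowledge its use in Lemma \ref{lem:count} is new, as is the drift argument.
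\end{remark}

Section \ref{sec:bijection} recalls the encoding. Section \ref{sec:pinch} constructs the pinch points, and is where the assumption $q>4$ enters. Theorem \ref{thm:main} is proved in Section \ref{sec:crt} and Theorem \ref{thm:loops} in Section \ref{sec:loops}.

\section{Hamburger-Cheeseburger bijection}\label{sec:bijection}

Put $p=\sqrt q/(2+\sqrt q)$, so that $q>4$ means $1/2<p<1$. Let $X=(X_i)_{i\in\Z}$ be i.i.d.\ letters with
\[
\P(\ham)=\P(\che)=\frac14,\qquad \P(\oA)=\P(\oB)=\frac{1-p}4,\qquad \P(\oF)=\frac p2 .
\]
The letters $\ham$ (hamburger) and $\che$ (cheeseburger) are \textbf{burgers}. The others are \textbf{orders}: $\oA$ accepts $\ham$, $\oB$ accepts $\che$, and the flexible order $\oF$ accepts both. The law of $X$ is symmetric under exchanging the two types. \textbf{Time} $t$ is the gap just before the letter $X_t$, and $X[s,t)=X_s\cdots X_{t-1}$.

\medskip\noindent\textbf{Matching.}
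Read a finite word from left to right, and match each order with the most recent available burger that it accepts, if there is one. The unmatched letters \textbf{survive}. A word with no survivors is \textbf{reducible}. Matching is local \cite[Section 2]{she16}: two letters of a subword are matched in the whole word exactly when they are matched in the subword, and replacing a subword by its survivors does not affect the other matches. In particular, surviving orders still survive when letters are added on the right, and surviving burgers still survive when letters are added on the left. Almost surely every letter of $X$ is matched \cite[Proposition 2.2]{she16}.

Let $S_0=0$, and let $S_{t+1}-S_t$ be $1$ if $X_t$ is a burger and $-1$ otherwise. Then $S$ is a two-sided simple random walk, and
\begin{equation}\label{eq:S}
S_t-S_s=\#\{\text{burgers surviving in }X[s,t)\}-\#\{\text{orders surviving in }X[s,t)\}.
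\end{equation}

\medskip\noindent\textbf{The map.}
Call a matched pair $(i,j)$, $i<j$, \textbf{red} if $X_i=\ham$. Any two red pairs are nested or disjoint. Let $V(t)$ be the set of red pairs with $i<t\le j$. The infinite $q$-FK map is locally finite and can be realized as follows; see \cite[Section 4]{she16} and \cite[Theorem 1 and Section 4]{che17}, or the pictures in \cite[Section 2]{feng}.
\begin{itemize}
\item The vertices are the distinct values of $V(t)$, $t\in\Z$, and $o=V(0)$.
\item Each matched pair $(i,j)$, red or not, gives an edge between $V(i)$ and $V(j)$.
\item The Tutte edges are indexed by the times, and Tutte edge $t$ is attached to $V(t)$. A matched pair $(i,j)$ links time $i$ to $i+1$ and $j$ to $j+1$ if $X_j\ne\oF$. It links $i$ to $j+1$ and $i+1$ to $j$ if $X_j=\oF$. The FK loops are the components formed by these links.
\end{itemize}
Each letter $X_t$ supplies one half-edge at $V(t)$, so $\mu$ is the image under $V$ of the counting measure on $\Z$. We write $d(s,t)$ for $d(V(s),V(t))$.

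\begin{lemma}\label{lem:map}
\begin{enumerate}
\item[(a)] For $s\le t$, the distance $d(s,t)$ is at most the number of survivors of $X[s,t)$.
\item[(b)] Suppose $X[l,r)$ is reducible. Then $V(l)=V(r)$, and $M$ consists of two graphs glued at this one vertex: the finite graph encoded by $X[l,r)$, and the graph encoded by $X$ with $X[l,r)$ deleted. In particular,
\[
d(s,t)=d(s,l)+d(l,t)\qquad\text{for } s\in[l,r],\ t\notin(l,r).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The walk $V(s),V(s+1),\dots,V(t)$ moves only at letters of red pairs, and then along the edge of that pair. For each red pair $(i,j)$ contained in $X[s,t)$ we have $V(i)=V(j+1)$, so the steps from $i$ to $j+1$ can be cut out. The remaining moves belong to survivors.

(b) Every pair is inner (both letters in $X[l,r)$) or outer (neither letter). Inner edges have their ends in $V([l,r])$, and outer edges have theirs in $V(\Z\setminus(l,r))$. For $s\in[l,r]$, the set $V(s)$ is $V(l)$ together with some inner pairs. For $t\notin(l,r)$, the set $V(t)$ contains no inner pair. So the two parts share only the vertex $V(l)=V(r)$, and each is determined by its own pairs.
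\end{proof}

\section{Pinch points have positive density}\label{sec:pinch}

\subsection{A word of geometric length}

Fix $z\in(0,1)$. Let $N$ be independent of $X$ with $\P(N\ge n)=z^n$ for $n\ge0$, and let $\lambda=\E N=z/(1-z)$. Let $W$ be a word of $N$ i.i.d.\ letters, which we may take to be $X[0,N)$ or $X[-N,0)$. Write $n_\ham,n_\oA,n_\oF$ for the expected numbers of letters $\ham,\oA,\oF$ that survive in $W$, and put
\[
\alpha=\P(\text{no hamburger survives in }W),\qquad \beta=\P(\text{no burger survives in }W).
\]
If $T_1,T_2,\dots$ are i.i.d.\ copies of a variable $T\in\{1,2,\dots,\infty\}$, independent of $N$, then $\P(T_1+\dots+T_i\le N)=(\E z^T)^i$. Hence
\begin{equation}\label{eq:renewal}
1+\E\,\#\{i\ge1:T_1+\dots+T_i\le N\}=\frac1{1-\E z^T}=\frac1{\P(T>N)} .
\end{equation}

The next lemma says that, on average, at least a fraction $2p-1$ of the surviving orders are flexible.

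\begin{lemma}\label{lem:count}
The expected number of surviving orders is $2n_\ham$, which tends to $\infty$ as $z\uparrow1$. Moreover,
\[
n_\oF\ge(2p-1)\,2n_\ham\qquad\text{and}\qquad \frac\alpha\beta\le\frac{2p}{2p-1}.
\]
\end{lemma}

\begin{proof}
Since $\E S_N=0$, equation \eqref{eq:S} and the symmetry between the types give
\begin{equation}\label{eq:1}
2n_\ham=2n_\oA+n_\oF .
\end{equation}

The $n$-th letter of $W$ exists with probability $z^n=\lambda\P(N=n-1)$. If it is an order, it survives exactly when no burger that it accepts survives in the first $n-1$ letters. Summing over $n$,
\begin{equation}\label{eq:2}
n_\oA=\frac{1-p}4\,\lambda\alpha,\qquad n_\oF=\frac p2\,\lambda\beta .
\end{equation}

Read $X$ leftwards from time $0$, and let $T$ be the first $n$ such that a hamburger survives in $X[-n,0)$. That hamburger is the leftmost letter, so no $\oA$ or $\oF$ survives in $X[-T,0)$. This word therefore consumes no hamburger to its left, and the search for the next surviving hamburger starts afresh. By \eqref{eq:renewal},
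\begin{equation}\label{eq:3}
\alpha=\frac1{1+n_\ham}.
\end{equation}

Finally, at least $\max_{0\le n\le N}(S_0-S_{-n})$ burgers survive in $X[-N,0)$. Let $y$ be the mean of this maximum, so that $y\le 2n_\ham$. Let $w=\E z^{T'}$, where $T'$ is the hitting time of $1$ by a simple random walk. Then $y=w/(1-w)$ by \eqref{eq:renewal}, and $w=z(1+w^2)/2$ by conditioning on the first step. Thus $y(1+y)=w/(1-w)^2=\lambda/2$, and
\begin{equation}\label{eq:4}
\lambda\le 8n_\ham(1+n_\ham).
\end{equation}

By \eqref{eq:4}, $n_\ham\to\infty$ as $z\uparrow1$. Substituting \eqref{eq:3} and \eqref{eq:4} into \eqref{eq:2} gives $n_\oA\le(1-p)\,2n_\ham$. Then \eqref{eq:1} gives $n_\oF\ge(2p-1)\,2n_\ham$. By \eqref{eq:2} again, $\alpha/\beta=2p\,n_\oA/((1-p)n_\oF)\le 2p/(2p-1)$.
\end{proof}

\subsection{Forward and backward blocks}

A \textbf{forward block} is obtained by reading rightwards from a given time until an $\oF$ survives in the word read. Let $T$ be its length. When $T<\infty$, no burger survives in the block, since the final $\oF$ found none available. Its survivors are some numbers $U_\oA$ and $U_\oB$ of letters $\oA$ and $\oB$, followed by the $\oF$. Put $U=U_\oA+U_\oB+1$.

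A \textbf{backward block} is obtained by reading leftwards until a burger survives in the word read. Its length $J$ is finite, by \eqref{eq:S} and the recurrence of $S$. The surviving burger is the leftmost letter, and every surviving order refuses it. So the survivors form a word $\ham\oB^j$ or $\che\oA^j$ with $j\ge0$. We set
\[
(\xi,\zeta)=(-1,j)\ \text{ for }\ham\oB^j,\qquad (\xi,\zeta)=(j,-1)\ \text{ for }\che\oA^j .
\]
Successive backward blocks from time $0$ give i.i.d.\ triples $(J_i,\xi_i,\zeta_i)$. Let
\[
\nu=\inf\{n:\xi_1+\dots+\xi_n=-1\}.
\]
For $n<\nu$, the sum $\xi_1+\dots+\xi_n$ counts the letters $\oA$ that survive in the concatenation of the first $n$ blocks. Block $\nu$ is the one that supplies the first surviving hamburger.

\begin{lemma}\label{lem:blocks}
Almost surely $T<\infty$. Both $U$ and $\nu$ have finite mean, and $\E\xi=\E\zeta=-1/\E\nu$.
\end{lemma}

\begin{proof}
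Cut $X[0,N)$ into successive forward blocks and an incomplete remainder. As blocks leave no burgers, the surviving letters $\oF$ are exactly the ends of the complete blocks, and an order that survives in its block survives in $X[0,N)$. With the convention $Uz^T=0$ when $T=\infty$, it follows that
\[
1+n_\oF=\frac1{1-\E z^T},\qquad 2n_\ham\ge\sum_{i\ge1}(\E z^T)^{i-1}\,\E[Uz^T]=(1+n_\oF)\,\E[Uz^T].
\]
Let $z\uparrow1$ and use Lemma \ref{lem:count}. Since $n_\oF\to\infty$, the first relation gives $T<\infty$ a.s. The second gives $\E U\le1/(2p-1)$ by monotone convergence.

No hamburger survives in $X[-N,0)$ exactly when $N<J_1+\dots+J_\nu$. Split this event according to the first block $i$ that is not complete. Since $\{\nu\ge i\}$ depends only on the earlier blocks and $\beta=1-\E z^J$,
\[
\alpha=\sum_{i\ge1}\E\bigl[1_{\{\nu\ge i\}}z^{J_1+\dots+J_{i-1}}(1-z^{J_i})\bigr]
=\beta\sum_{i\ge1}\E\bigl[1_{\{\nu\ge i\}}z^{J_1+\dots+J_{i-1}}\bigr].
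\]
The last sum increases to $\E\nu$ as $z\uparrow1$, so $\E\nu\le2p/(2p-1)$. Wald's identity for the nonnegative variables $\xi_i+1$ now gives $\E\nu\,\E(\xi+1)=\E\nu-1$. Finally, $\zeta$ has the same law as $\xi$.
\end{proof}

\subsection{Pinch points}

We use Foster's criterion \cite{foster} in the following form. An irreducible Markov chain on $\Z_{\ge0}$ is positive recurrent if its increment is integrable from every state, and has mean at most $-1/2$ from all but finitely many states.

\begin{proposition}\label{prop:pinch}
There are random times $\dots<l_2<l_1<l_0=0=r_0<r_1<r_2<\cdots$, determined by $X$, with the following properties.
\begin{enumerate}
\item[(i)] For $k\ge1$, the word $X[l_k,r_k)$ is reducible, and its last letter is an $\oF$ matched with its first letter.
\item[(ii)] The \textbf{layers} $\bigl(X[l_k,l_{k-1}),\,X[r_{k-1},r_k)\bigr)$, $k\ge1$, are i.i.d., and equal $(\ham,\oF)$ with positive probability.
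\item[(iii)] The variables $K_k=S_{r_{k-1}}-S_{r_k}$ are at least $1$ and have finite mean.
\end{enumerate}
\end{proposition}

We call $V(l_k)=V(r_k)$ the $k$-th \textbf{pinch point} of time $0$.

\begin{proof}
Starting from the empty word at time $0$, we grow a subword of $X$ in steps. One step adds a forward block on the right, and then adds backward blocks on the left until the final $\oF$ is matched. We claim that after each step the survivors form a word $\oA^m$ or $\oB^m$. We call $m$ the state.

By symmetry, suppose that they form $\oB^m$ before a step. After the forward block, the survivors are $U_\oA$ letters $\oA$ and $m+U_\oB$ letters $\oB$, followed by the $\oF$. The burger of each new backward block goes to an order of its own type if one is left, and otherwise to the $\oF$. So the numbers of surviving $\oA$ and $\oB$ follow the walk
\[
(U_\oA,\ m+U_\oB)+\sum_{i\le n}(\xi_i,\zeta_i)
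\]
until one coordinate reaches $-1$. At that moment the $\oF$ is matched with the leftmost letter, no burger survives, and the other coordinate is the new state $m'$. This proves the claim.

Each step reads fresh letters, so the states form a Markov chain. It is irreducible. Indeed, the forward block $\oF$ and $m+1$ backward blocks $\che$ lead from $m$ to $0$, while the forward block $\oB^m\oF$ and the backward block $\ham$ lead from $0$ to $m$.

To find the drift, continue the walk if necessary until the time $\tau$ at which its first coordinate reaches $-1$. Since $\xi_i\ge-1$, the time $\tau$ is a sum of $U_\oA+1$ independent copies of $\nu$. Hence $\E\tau=(1+\E U_\oA)\,\E\nu<\infty$, and in particular the step ends. The variables
\[
\Delta=U_\oB+\sum_{i\le\tau}\zeta_i,\qquad Y=U_\oA+U_\oB+\sum_{i\le\tau}(|\xi_i|+|\zeta_i|)
\]
do not depend on $m$. By Lemma \ref{lem:blocks} and Wald's identity, $\E Y<\infty$ and
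\[
\E\Delta=\E U_\oB-(1+\E U_\oA)=-1 .
\]
If the step ends at time $\tau$, then $m'-m=\Delta$. Otherwise the second coordinate reached $-1$ first, which forces $m<Y$ and $m'\le Y$. So $|m'-m|\le Y$ always, and $m'-m=\Delta$ when $m\ge Y$. By dominated convergence, $\E[m'-m]\to-1$ as $m\to\infty$. Foster's criterion shows that the return time to $0$ has finite mean.

Let $X[l_k,r_k)$ be the word at the $k$-th return to $0$. Then (i) holds by construction. At each return there are no survivors and the unread letters are fresh, so the layers are i.i.d. The first layer is $(\ham,\oF)$ when $X_{-1}X_0=\ham\oF$, which completes (ii). Finally, $S$ decreases by $U\ge1$ across a forward block. So $K_1$ is the sum of the variables $U$ over the steps up to the first return, and Wald's identity gives (iii).
\end{proof}

\section{FK map converges to CRT}\label{sec:crt}

\subsection{Distance estimates}

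If $X[l,r)$ is reducible and $u\in[l,r]$, then no order survives in $X[l,u)$ and no burger survives in $X[u,r)$. By \eqref{eq:S},
\begin{equation}\label{eq:red}
S_u\ge S_l=S_r,\quad\text{and each of $X[l,u)$, $X[u,r)$ has exactly $S_u-S_r$ survivors.}
\end{equation}

Let $D_k=d(r_{k-1},r_k)$. By Lemma \ref{lem:map}(b), $d(0,r_k)=D_1+\dots+D_k$, and $D_k$ is a fixed function of the $k$-th layer. So the pairs $(D_k,K_k)$ are i.i.d. We have $D_k\le K_k$ by Lemma \ref{lem:map}(a) and \eqref{eq:red}, and $D_k=1$ when the layer is $(\ham,\oF)$. We can therefore define
\[
c=\frac{\E D_1}{\E K_1}\in(0,1],\qquad \mathfrak a=\frac1{2c}.
\]

By shifting $X$, we can build $l_k,r_k,D_k,K_k$ around any time $s$ in place of $0$. Using the variables built around $s$, put
\[
e_s(h)=\max_{0\le k\le h}\Bigl(\Bigl|\sum_{i\le k}(D_i-cK_i)\Bigr|+2K_{k+1}\Bigr),\qquad h\ge0 .
\]
This function is nondecreasing, and its law does not depend on $s$. The strong law of large numbers, which also gives $K_k/k\to0$, shows that
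\begin{equation}\label{eq:lln}
e_s(h)/h\to0\quad\text{a.s. as }h\to\infty .
\end{equation}
The rest of this subsection is deterministic. Write $\Smin(s,t)$ for the minimum of $S$ between $s$ and $t$, and let $d_S(s,t)=S_s+S_t-2\Smin(s,t)$.

\begin{lemma}\label{lem:dist}
Let $s,t\in\Z$ and $h=S_s-\Smin(s,t)$. There is an interval $[l,r]\ni s$, with $X[l,r)$ reducible and $t\notin(l,r)$, whose endpoint $v$ on the side of $t$ satisfies
\[
|d(s,v)-ch|\le e_s(h),\qquad d(v,t)\le e_s(h)+S_t-\Smin(s,t).
\]
\end{lemma}

\begin{proof}
Among the intervals around $s$, take the largest $k\ge 0$ with $t\notin(l_k,r_k)$. Let $[l,r]=[l_k,r_k]$, and let $v=r_k$ if $t\ge s$ and $v=l_k$ otherwise. Then $v$ lies between $s$ and $t$, and both $s$ and $t$ lie in $[l_{k+1},r_{k+1}]$. By \eqref{eq:red},
\[
S_v-K_{k+1}\le\Smin(s,t)\le S_v .
\]
Since $S_s-S_v=K_1+\dots+K_k\ge k$, we get $k\le h$ and $0\le h-(K_1+\dots+K_k)\le K_{k+1}$. As $d(s,v)=D_1+\dots+D_k$ and $c\le1$, the first bound follows.

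If $t\ge s$, the orders surviving in $X[v,t)$ also survive in $X[v,r_{k+1})$, so there are at most $K_{k+1}$ of them. If $t<s$, the burgers surviving in $X[t,v)$ also survive in $X[l_{k+1},v)$, so there are at most $K_{k+1}$ of them. In both cases \eqref{eq:S} shows that the word between $v$ and $t$ has at most $2K_{k+1}+S_t-S_v$ survivors. Lemma \ref{lem:map}(a) gives the second bound.
\end{proof}

\begin{corollary}\label{cor:dist}
Let $s,t\in\Z$, $h=S_s-\Smin(s,t)$ and $\delta=d_S(s,t)$. Then
\begin{enumerate}
\item[(a)] $|d(s,t)-c\delta|\le2e_s(\delta)+2e_t(\delta)$;
\item[(b)] $d(s,t)\le\delta+2e_s(\delta)$;
\item[(c)] $d(s,t')\ge ch-e_s(h)$ for every $t'$ such that $t$ lies between $s$ and $t'$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (b) is the sum of the two bounds in Lemma \ref{lem:dist}. In (c) we have $t'\notin(l,r)$, so $d(s,t')\ge d(s,v)$ by Lemma \ref{lem:map}(b).

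For (a), assume $s\le t$ and let $u$ minimize $S$ on $[s,t]$. Apply Lemma \ref{lem:dist} to $(s,u)$ and to $(t,u)$, obtaining endpoints $v$ and $v'$. The first interval lies in $(-\infty,u]$ and the second in $[u,\infty)$. Two applications of Lemma \ref{lem:map}(b) give
\[
d(s,t)=d(s,v)+d(v,v')+d(v',t).
\]
The outer terms are within $e_s(\delta)$ of $c(S_s-S_u)$ and within $e_t(\delta)$ of $c(S_t-S_u)$, respectively. The middle term is at most $d(v,u)+d(u,v')\le e_s(\delta)+e_t(\delta)$.
\end{proof}

\subsection{Infinite CRT and local GHP distance}\label{sec:def}

Let $L$ be a two-sided Brownian motion with $L_0=0$ and $\operatorname{Var}L_t=|t|/4$. For $s\le t$ put
\[
d_L(s,t)=d_L(t,s)=L_s+L_t-2\min_{[s,t]}L .
\]
The infinite CRT $\CRT$ is the quotient of $\R$ by the relation $d_L=0$. If $\pi$ denotes the projection, its root is $\pi(0)$ and its measure is the image of Lebesgue measure under $\pi$. It is a real tree, and in particular a geodesic space. We make $M$ a geodesic space by viewing each edge as a segment of length $1$.

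The GHP distance between two compact pointed metric-measure spaces is an infimum over isometric embeddings into a common space. The quantity minimized is the sum of the distance between the roots, the Hausdorff distance, and the Prokhorov distance between the measures. The local GHP distance \cite{ADH} is
\[
d^{\mathrm{loc}}_{\mathrm{GHP}}(Z_1,Z_2)=\int_0^\infty e^{-\rho}\bigl(1\wedge d_{\mathrm{GHP}}(Z_1^\rho,Z_2^\rho)\bigr)\,d\rho ,
\]
where $Z^\rho$ is the closed ball of radius $\rho$ about the root, with the restricted metric and measure.

\subsection{Local GHP convergence}

Write $M_\eps=(M,\eps\mathfrak ad,\eps^2\mu,o)$. For real $s,t$, put $[t]=\lfloor t/\eps^2\rfloor$ and
\[
L^\eps_t=\frac\eps2S_{[t]},\qquad \pi_\eps(t)=V([t]),\qquad d_\eps(s,t)=\eps\mathfrak a\,d([s],[t]).
\]
Then $\eps^2\mu$ is the image of Lebesgue measure under $\pi_\eps$. Note also that $\eps\mathfrak ac=\eps/2$.

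\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to show that every sequence $\eps\to0$ has a subsequence along which the convergence holds. By the theorems of Donsker and Skorokhod, we can couple $L$ with one copy of $X$ for each $\eps$ in the sequence so that, almost surely,
\begin{equation}\label{eq:good1}
L^\eps\to L\quad\text{uniformly on compact sets.}
\end{equation}
For fixed $s$ and $R$, the variable $\eps\,e_{[s]}(R/\eps)$ has the law of $\eps\,e_0(R/\eps)$, so it tends to $0$ in probability by \eqref{eq:lln}. After passing to a subsequence, almost surely,
\begin{equation}\label{eq:good2}
\eps\,e_{[s]}(R/\eps)\to0\quad\text{for all rational $s$ and all positive integers $R$.}
\end{equation}
Fix an outcome for which \eqref{eq:good1} and \eqref{eq:good2} hold and $L$ is unbounded below on both half-lines. We show that $d^{\mathrm{loc}}_{\mathrm{GHP}}(M_\eps,\CRT)\to0$.

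\medskip\noindent\emph{Step 1: $d_\eps\to d_L$ uniformly on compact sets.}
By \eqref{eq:good1}, $\frac\eps2d_S([s],[t])\to d_L(s,t)$ uniformly on compact sets. Corollary \ref{cor:dist}(a) and \eqref{eq:good2} then give $d_\eps(s,t)\to d_L(s,t)$ for rational $s,t$. For each rational $s$, Corollary \ref{cor:dist}(b) gives
\[
d_\eps(s,t)\le2\mathfrak a\,d_L(s,t)+o(1),\qquad\text{uniformly for $t$ in a compact set.}
\]
Given $R,\eta>0$, the continuity of $L$ provides finitely many rationals such that every $t\in[-R,R]$ is within $d_L$-distance $\eta$ of one of them. By the triangle inequality,
\[
\limsup_{\eps\to0}\ \sup_{[-R,R]^2}|d_\eps-d_L|\le(4\mathfrak a+2)\eta .
\]

\medskip\noindent\emph{Step 2: for each $\rho$ there is an $R$ such that, for small $\eps$, both $d_\eps(0,t)$ and $d_L(0,t)$ exceed $\rho$ whenever $|t|\ge R$.}
Choose $R$ so that $L$ goes below $-\rho$ on both $[-R,0]$ and $[0,R]$. For $t\ge R$ we have $d_L(0,t)\ge-\min_{[0,R]}L$. Corollary \ref{cor:dist}(c) gives $d_\eps(0,t)\ge-\min_{[0,R]}L-o(1)$, uniformly in $t\ge R$. The case $t\le-R$ is the same.

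\medskip\noindent\emph{Step 3: comparison of balls.}
Fix $\rho$, take $R$ from Step 2, and let $\eta=\eps\mathfrak a+\sup_{[-R,R]^2}|d_\eps-d_L|$. Then $\eta\to0$ by Step 1. Extend the metrics of $M_\eps$ and $\CRT$ to their disjoint union by
\[
\operatorname{dist}(x,y)=\inf_{|t|\le R}\bigl(\operatorname{dist}(x,\pi_\eps(t))+\eta+\operatorname{dist}(\pi(t),y)\bigr),\qquad x\in M_\eps,\ y\in\CRT .
\]
The triangle inequality holds because $|d_\eps-d_L|\le\eta$ on $[-R,R]^2$. For $|t|\le R$ the points $\pi_\eps(t)$ and $\pi(t)$ are within $\eta$ of each other. This applies in particular to the roots.

Every point of $M_\eps^\rho$ is within $\eta$ of a vertex $\pi_\eps(t)\in M_\eps^\rho$, and $|t|\le R$ by Step 2. Then $d_L(0,t)\le\rho+\eta$, so $\pi(t)$ is within $\eta$ of $\CRT^\rho$, because $\CRT$ is geodesic. The same argument works with the two spaces exchanged. So the Hausdorff distance between the balls is at most $3\eta$.

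The measures on the two balls are the images, under $\pi_\eps$ and $\pi$, of Lebesgue measure on $\{d_\eps(0,\cdot)\le\rho\}$ and on $\{d_L(0,\cdot)\le\rho\}$. These sets lie in $[-R,R]$ and differ only where $|d_L(0,t)-\rho|\le\eta$. So the Prokhorov distance is at most
\[
\eta+\operatorname{Leb}\{t\in[-R,R]:|d_L(0,t)-\rho|\le\eta\}.
\]
This tends to $0$ unless the level set $\{d_L(0,\cdot)=\rho\}$ has positive measure, which happens for at most countably many $\rho$. Hence $d_{\mathrm{GHP}}(M_\eps^\rho,\CRT^\rho)\to0$ for almost every $\rho$, and dominated convergence finishes the proof.
\end{proof}

\section{FK loops}\label{sec:loops}

Identify each FK loop with the set of times whose Tutte edges it crosses. Let $k\ge1$. By Proposition \ref{prop:pinch}(i), the pair $(l_k,r_k-1)$ links $l_k$ to $r_k$ and $l_k+1$ to $r_k-1$. Every other letter of $X[l_k,r_k)$ is matched inside that word. So no link leaves the open interval $(l_k,r_k)$, and the times in this interval form a union of loops.

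\begin{proof}[Proof of Theorem \ref{thm:loops}]
Take $\eps=1/n$, and work with the subsequence and the outcome fixed in the proof of Theorem \ref{thm:main}. It suffices to show that the largest $d_\eps$-diameter of a loop meeting $M_\eps^{\mathfrak a}$ tends to $0$. We rescale all times by $\eps^2$.

Let $s$ be rational and $y<L_s$. Among the intervals around $[s]$, take the first $k$ with $\frac\eps2S_{r_k}\le y$, and let $I_\eps(s,y)=\{t:l_k<[t]<r_k\}$. Here $k=O(1/\eps)$, so $\eps K_k\to0$ by \eqref{eq:good2}, and therefore $\frac\eps2S_{r_k}\to y$. By \eqref{eq:red} and \eqref{eq:good1}, each of the following holds for small $\eps$.
\begin{enumerate}
\item If $L>y$ on a given compact interval containing $s$, then $I_\eps(s,y)$ contains that interval.
\item If $L_w<y$ for a given $w$, then $w\notin I_\eps(s,y)$.
\end{enumerate}
Moreover, no loop leaves $I_\eps(s,y)$.

By Step 2, there is an $R$ such that every loop meeting $M^{\mathfrak a}_\eps$ has a time in $[-R,R]$. Choose $y<\min_{[-R,R]}L$. All these loops then lie in $I_\eps(0,y)$ by the first property, and hence in a fixed compact interval by the second.

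Suppose that their largest diameter does not tend to $0$. By Step 1, along a further subsequence there are times $s_\eps\to s'$ and $t_\eps\to t'$, with $s_\eps$ and $t_\eps$ on a common loop, such that $d_L(s',t')>0$. After exchanging $s'$ and $t'$ if necessary, some $w$ strictly between them has $L_w<L_{s'}$. Pick $y\in(L_w,L_{s'})$, a compact interval with $s'$ in its interior on which $L>y$, and a rational $s$ in that interval. For small $\eps$, the interval $I_\eps(s,y)$ contains $s_\eps$ but not $w$. So it does not contain $t_\eps$, which is a contradiction.
\end{proof}

\end{document}
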